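\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,scale=0.75,centering]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={(\roman*)}}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\dirac}{\boldsymbol{\delta}}

\title[A short proof of the scaling limit of heavy-tailed chaos]{Polynomial chaos with heavy-tail disorder:\\ a short proof of the scaling limit}
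\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider multilinear polynomials of i.i.d.\ centered variables attracted to a $\gamma$-stable law, with $\gamma\in(1,2)$.
Gomez has shown that they converge to a L\'evy chaos expansion when their kernels converge in $L^q$ for some $q>\gamma$, under a summability condition.
We give a short and elementary proof of this theorem, including the construction of the limit and the moment bounds.
A product weight that damps the large values of the disorder makes it possible to estimate a $q$-th moment one variable at a time, and H\"older's inequality then removes the weight.
No decoupling is needed.
The estimate holds for coefficients in a Hilbert space, so the construction and the convergence of the noise become special cases of the results for chaos.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
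\tableofcontents

\section{Introduction and presentation of the results}

This article is about the intermediate disorder limit of lattice systems in a random environment of infinite variance.
The partition function of such a system is a multilinear polynomial in the environment, also called a \emph{polynomial chaos}.
Gomez \cite{Gom26} proved a general theorem stating that these polynomials converge to a series of multiple integrals against a stable white noise.
Our purpose is to give a simpler proof of that theorem.

\subsection{Setting and first notations}\label{sec:setting}

Fix $\gamma\in(1,2)$ and a nonempty bounded open set $\Omega\subset\R^D$. Lebesgue measure is denoted by $|A|$, and the Dirac mass at $x$ by $\dirac_x$.

\subsubsection{The discretization}
For $\delta\in(0,1)$, let $\Omega_\delta\subset\Omega$ be finite, and let $(\cC_\delta(x))_{x\in\Omega_\delta}$ be a Borel partition of $\Omega$ into cells of equal volume $v_\delta$, with $x\in\cC_\delta(x)$.
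Let $\pi_\delta:\Omega\to\Omega_\delta$ map $\cC_\delta(x)$ to $x$.
The sets $\Omega_\delta$ approximate $\Omega$ in the sense that, as $\delta\downarrow0$,
\begin{equation}\label{eq:mesh}
v_\delta\to0\qquad\text{and}\qquad \pi_\delta\to\mathrm{id}\ \text{ in Lebesgue measure}.
\end{equation}
This holds whenever the largest diameter of a cell tends to $0$; see also Section~\ref{sec:comments}.

\subsubsection{The disorder}
Let $(\omega_x)_{x\in\Omega_\delta}$ be independent copies of a centered variable $\omega$.
We assume that $\Pro[|\omega|>t]$ is regularly varying with index $-\gamma$, and that $\Pro[\pm\omega>t]/\Pro[|\omega|>t]\to c_\pm$ as $t\to\infty$.
Choose $V_\delta>0$ with $\Pro[|\omega|>V_\delta]\sim v_\delta$, and define the discrete noise
\[
\zeta_\delta:=\frac1{V_\delta}\sum_{x\in\Omega_\delta}\omega_x\,\dirac_x .
\]

\subsection{Earlier work: a quick overview}

When the variance is finite, the intermediate disorder limit was obtained by Alberts, Khanin and Quastel \cite{AKQ14} for the directed polymer, and by Caravenna, Sun and Zygouras \cite{CSZ17} for general polynomial chaos.
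Both rely on the orthogonality of monomials in $\bbL^2$.
Multiple stable integrals and limit theorems for heavy-tailed polynomials have a long history, see for instance \cite{Sur85,AT86,KW92}.
Berger and Lacoin \cite{BL21,BL22} treated the directed polymer with heavy tails, using the positivity of that model.
Series of multiple L\'evy integrals were then controlled by decoupling in \cite{BCL23}, and by LePage series in \cite{BJ24} for symmetric stable noise.

The general theorem is due to Gomez \cite{Gom26}, and we know of no other proof of it.
That proof adapts the decoupling inequality of \cite{BCL23}, which combines the Burkholder--Davis--Gundy inequalities, a comparison theorem for tangent sequences and Doob's inequality.
A chaos of order $k$ is then split into $2^k$ pieces according to which factors are large, and each piece receives a mixed $\bbL^p$--$\bbL^q$ estimate.
For the convergence, the kernels are smoothed, the small values of the disorder are cut off, and one uses the continuity of multilinear forms on Sobolev spaces.
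The construction and the convergence of the noise are separate inputs, adapted from \cite{BL21,BL22}.

\subsection{The proof in a nutshell}

Let $1<p<\gamma<q\le2$.
If the variables $\xi_x=\omega_x/V_\delta$ had a $q$-th moment of order $v_\delta$, a Taylor inequality and an induction on the number of variables would bound the $q$-th moment of any chaos.
They have no $q$-th moment, but they acquire one of the right order when the expectation is weighted by
\[
W=\prod_{x\in\Omega_\delta}(1\vee|\xi_x|)^{p-q}.
\]
The weight preserves independence, and it shifts each mean by only $O(v_\delta)$, so the induction still works.
Since only $O(1)$ sites have $|\xi_x|>1$, the weight can be removed by H\"older's inequality at a bounded cost.
This proves the $\bbL^p$ estimate (Theorem~\ref{thm:key}).

The estimate reduces everything to step kernels.
For these, the chaos is a fixed polynomial in finitely many independent sums, and the classical stable limit theorem applies.
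Finally, the noise is the chaos of order one with the Hilbert-valued kernel $x\mapsto\dirac_x$, so it requires no separate argument.

The individual devices are not new.
The Taylor inequality is of the kind behind the von Bahr--Esseen inequality \cite{BE65}, and induction on the variables is the usual route to hypercontractive estimates \cite{KW92}.
Penalizing the environment and applying H\"older's inequality is the change of measure method for fractional moments \cite{DGLT09}, which was used with heavy tails in \cite{LS17,BCL23} to prove that disorder is relevant.
Changing the measure in order to gain moments is also classical in stochastic integration \cite[Chapter~4]{Bic02}.
Approximation by step kernels is the scheme used in \cite{AKQ14} for finite variance.
Our contribution is the inequality of Theorem~\ref{thm:key}, which we have not seen elsewhere, and the short derivation it allows.

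\section{Main results: heavy-tailed chaos with coefficients in a Hilbert space}

Fix $q\in(\gamma,2]$ and a real separable Hilbert space $(\cH,|\cdot|)$.
For $\cH=\R$, the two theorems below are \cite[Theorems~2.3 and~2.5]{Gom26}.

A \emph{family} is a sequence $\psi=(\psi^{(k)})_{k\ge0}$, where $\psi^{(0)}\in\cH$ and each $\psi^{(k)}:\Omega^k\to\cH$ is Borel, symmetric, and zero whenever two arguments coincide. We set
\[
\|\psi^{(k)}\|_q:=\Big(\frac1{k!}\int_{\Omega^k}|\psi^{(k)}(x)|^q\,\dd x\Big)^{1/q},
\qquad
N_C(\psi):=\sum_{k\ge0}C^k\|\psi^{(k)}\|_q ,
\]
with $\|\psi^{(0)}\|_q=|\psi^{(0)}|$. For a finite signed measure $\nu$ on $\Omega$, we write
\[
X(\psi,\nu):=\psi^{(0)}+\sum_{k\ge1}\frac1{k!}\int_{\Omega^k}\psi^{(k)}\,\dd\nu^{\otimes k}
\]
when the integrals and the series converge absolutely. For $p\in(1,\gamma)$, define
\begin{equation}\label{eq:constants}
\theta:=\frac{\gamma}{\gamma-p}+\frac{\gamma}{q-\gamma},
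\qquad
C_0=C_0(p,q,\gamma,\Omega):=20\,(2\theta)^{1/\gamma}\,|\Omega|^{\frac1\gamma-\frac1q}.
\end{equation}
Statements in $\bbL^p$ for $p\le1$ follow from those for $p\in(1,\gamma)$ by Jensen's inequality, so we only consider the latter range.

\subsection{The continuum chaos}

Let $\Lambda$ be a Poisson point process on $\Omega\times\R$ with intensity $\dd x\,\lambda(\dd z)$, where
$\lambda(\dd z)=(c_+\Ind_{z>0}+c_-\Ind_{z<0})\gamma|z|^{-1-\gamma}\dd z$.
For $a>0$, let $\cF_a$ be generated by the points of $\Lambda$ with $|z|>a$, and let
\[
\bzeta^{(a)}:=\sum_{(x,z)\in\Lambda}z\Ind_{|z|>a}\,\dirac_x-\kappa(a)\,\dd x,
\qquad \kappa(a):=\int_{|z|>a}z\,\lambda(\dd z).
\]

\begin{theorem}[Well-posedness]\label{thm:continuum}
Let $\psi$ be a family with $N_C(\psi)<\infty$ for every $C>0$.
Almost surely, $\bPhi^{(a)}:=X(\psi,\bzeta^{(a)})$ converges absolutely for all $a\in(0,1]$.
The process $(\bPhi^{(a)})_{a\in(0,1]}$ is a time-reversed martingale for $(\cF_a)$.
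As $a\downarrow0$ it converges to a limit $\bPhi=\bPhi(\psi)$, almost surely and in $\bbL^p$ for every $p\in(1,\gamma)$, and
\begin{equation}\label{eq:cont-bound}
\|\bPhi^{(a)}\|_p\le\|\bPhi\|_p\le\sum_{k\ge0}C_0^k\,\|\psi^{(k)}\|_q .
\end{equation}
\end{theorem}

Applied to a single kernel, the theorem defines the multiple stable integrals.
By linearity and \eqref{eq:cont-bound}, $\bPhi(\psi)$ is their sum in $\bbL^p$, that is, the L\'evy chaos expansion of $\psi$.

The theorem also constructs the noise. Fix $s>D/2$. Since $(1+|u|^2)^{-s}$ is integrable on $\R^D$ and $\dirac_x$ has Fourier transform $e^{-iu\cdot x}$, dominated convergence shows that
\begin{equation}\label{eq:dirac}
x\mapsto\dirac_x\ \text{ is bounded and continuous from $\R^D$ to $H^{-s}(\R^D)$}.
\end{equation}
Moreover $\int\dirac_x\,\nu(\dd x)=\nu$ for every finite signed measure $\nu$.
Taking $\cH=H^{-s}(\R^D)$ and the single kernel $\psi^{(1)}(x)=\dirac_x$, we find that $\bzeta^{(a)}$ converges almost surely in $H^{-s}(\R^D)$.
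Its limit $\bzeta$ is the \emph{$\gamma$-stable white noise} on $\Omega$.

\begin{proposition}\label{prop:meas}
Up to null sets, $\bPhi(\psi)$ is a measurable function of $\bzeta$.
It is almost surely constant only if $\psi^{(k)}=0$ a.e.\ for all $k\ge1$.
\end{proposition}

\subsection{The scaling limit}

A \emph{discrete family} $\psi_\delta$ is defined like a family, with $\Omega_\delta$ in place of $\Omega$.
Its piecewise constant extension is $\overline\psi{}_\delta^{(k)}(y_1,\dots,y_k):=\psi_\delta^{(k)}(\pi_\delta y_1,\dots,\pi_\delta y_k)$, and its chaos is
\[
\Phi_\delta:=X(\overline\psi_\delta,\zeta_\delta)
=\sum_{k\ge0}\frac1{k!}\sum_{x_1,\dots,x_k\in\Omega_\delta}\psi_\delta^{(k)}(x_1,\dots,x_k)\prod_{j=1}^k\frac{\omega_{x_j}}{V_\delta}.
\]

\begin{theorem}[Scaling limit]\label{thm:limit}
Let $(\psi_\delta)_{\delta\in(0,1)}$ be discrete families and $\psi$ a family such that:
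\begin{enumerate}
\item $\|\overline\psi{}_\delta^{(k)}-\psi^{(k)}\|_q\to0$ as $\delta\downarrow0$, for each $k\ge0$;
\item $\lim_{M\to\infty}\limsup_{\delta\downarrow0}\sum_{k>M}C^k\|\overline\psi{}_\delta^{(k)}\|_q=0$, for each $C>0$.
\end{enumerate}
Then Theorem~\ref{thm:continuum} applies to $\psi$, and for every $s>D/2$,
\[
(\zeta_\delta,\Phi_\delta)\xrightarrow[\ \delta\downarrow0\ ]{(d)}(\bzeta,\bPhi(\psi))
\]
in $H^{-s}(\R^D)\times\cH$, hence also in $H^{-s}_{\rm loc}(\Omega)\times\cH$.
For every $p\in(1,\gamma)$ we have $\|\Phi_\delta\|_p\to\|\bPhi(\psi)\|_p$, and there is $\delta_0>0$, independent of the kernels, such that
\begin{equation}\label{eq:disc-bound}
\|\Phi_\delta\|_p\le\sum_{k\ge0}C_0^k\,\|\overline\psi{}_\delta^{(k)}\|_q\qquad\text{for }\delta<\delta_0 .
\end{equation}
If $v_\delta$ and $V_\delta$ are bounded away from $0$ on $[\delta_0,1)$, then \eqref{eq:disc-bound} holds for all $\delta\in(0,1)$ after enlarging $C_0$.
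\end{theorem}

\subsection{Back to disordered systems}

Let $(\sigma_x)_{x\in\Omega_\delta}$ be a $\{0,1\}$-valued field, with expectation $\mathrm E^{\rm ref}_\delta$, and let $J_\delta>0$.
The partition function and the rescaled correlation functions are
\[
Z_\delta^{\omega,\beta}:=\mathrm E^{\rm ref}_\delta\Big[\prod_{x\in\Omega_\delta}(1+\beta\omega_x\sigma_x)\Big],
\qquad
\psi_\delta^{(k)}(x_1,\dots,x_k):=J_\delta^k\,\mathrm E^{\rm ref}_\delta[\sigma_{x_1}\cdots\sigma_{x_k}],
\]
the latter for distinct $x_1,\dots,x_k$.
Expanding the product shows that $Z_\delta^{\omega,\beta}$ is the chaos with kernels $(\beta V_\delta/J_\delta)^k\psi_\delta^{(k)}$.
Conditions (i) and (ii) are preserved when the $k$-th kernel is multiplied by the $k$-th power of a convergent sequence.
We thus recover \cite[Theorem~2.6]{Gom26}.

\begin{corollary}[Intermediate disorder]
If the correlation functions satisfy (i) and (ii), and $\beta_\delta V_\delta/J_\delta\to\hat\beta\in[0,\infty)$, then $(\zeta_\delta,Z_\delta^{\omega,\beta_\delta})$ converges in distribution to $\big(\bzeta,\bPhi((\hat\beta^k\psi^{(k)})_{k\ge0})\big)$.
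\end{corollary}

The applications to the pinning and polymer models in \cite{Gom26} take these general theorems as input. We do not revisit them.

\subsection{Further comments}\label{sec:comments}

\subsubsection*{About the constant}
We have $2\theta\le8\max\{(\gamma-p)^{-1},(q-\gamma)^{-1}\}$, and $t^{-t}\le2$ for $t=q-\gamma$. Hence
\[
C_0\le320\,\max\{(\gamma-p)^{-1/p},(q-\gamma)^{-1/q}\}\,(|\Omega|\vee1)^{\frac1p-\frac1q}.
\]
This is the constant of \cite[Remark~2.4]{Gom26} without its factor $1/(p-1)$.

\subsubsection*{About two conventions}
Our statements spell out two points that are implicit in \cite{Gom26}.
First, $V_\delta$ is only prescribed asymptotically and may be arbitrarily small for a given $\delta$.
A constant valid for \emph{all} $\delta$ must therefore depend on the choice of $V_\delta$, as the enlarged constant in Theorem~\ref{thm:limit} does.

Second, the shrinking of cells in \eqref{eq:mesh} is used in \cite[Section~5.2]{Gom26}, where continuous functions are approximated uniformly by their discretizations.
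It cannot be dropped.
Cut $(0,1)$ into equal intervals and give each midpoint $x$ the interval centered at $1-x$, with the point $1-x$ exchanged for $x$.
The kernels $\psi^{(1)}_\delta(x)=1-x$ then have extensions converging to $y\mapsto y$.
Yet, jointly with the noise, their chaos converges to $\int(1-y)\bzeta(\dd y)$.

\subsection{Organisation of the proofs}\label{sec:facts}

Section~\ref{sec:Lp} contains the moment estimate, and Section~\ref{sec:proofs} deduces the results above.
Apart from basic martingale theory, we use three classical one-dimensional facts.
Let $S$ be the centered stable variable with $\log\E[e^{iuS}]=\int(e^{iuz}-1-iuz)\lambda(\dd z)$.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Stable variables} (\cite[Chapter~4]{Sat99}, \cite[Property~1.2.15]{ST94}).
For a Borel set $A\subset\Omega$, $\bzeta^{(a)}(A)$ converges a.s.\ and in $\bbL^1$, as $a\downarrow0$, to a variable $L(A)$ distributed as $|A|^{1/\gamma}S$.
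Moreover $\Pro[|S|>t]\sim t^{-\gamma}$ as $t\to\infty$.
\item \emph{Karamata's theorem} (\cite[VIII.9]{Fel71}).
If $\Pro[|Y|>t]$ is regularly varying with index $-\gamma$ and $0<p<\gamma<q$, then as $t\to\infty$,
\[
\E\big[|Y/t|^p\Ind_{|Y|>t}\big]\sim\frac{\gamma}{\gamma-p}\Pro[|Y|>t],\qquad
\E\big[|Y/t|^q\Ind_{|Y|\le t}\big]\sim\frac{\gamma}{q-\gamma}\Pro[|Y|>t].
\]
\item \emph{The stable limit theorem} (\cite[XVII.5]{Fel71}).
If $n_\delta v_\delta\to u\in(0,\infty)$, then the sum of $n_\delta$ independent copies of $\omega/V_\delta$ converges in distribution to $u^{1/\gamma}S$.
\end{enumerate}

\section{The \texorpdfstring{$\bbL^p$}{Lp} estimate for chaos}\label{sec:Lp}

\subsection{An inequality for multilinear polynomials}

Set $\rho(z):=\min(|z|^p,|z|^q)$.

\begin{theorem}\label{thm:key}
Let $1\le p<q\le2$. Let $\xi_1,\dots,\xi_n$ be independent centered real variables with $m_i:=\E[\rho(\xi_i)]<\infty$.
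For any coefficients $c_I\in\cH$, the polynomial $Q=\sum_{I\subset\{1,\dots,n\}}c_I\prod_{i\in I}\xi_i$ satisfies
\[
\|Q\|_p\le e^{(m_1+\dots+m_n)/p}\Big(\sum_I|c_I|^q\prod_{i\in I}(7m_i)\Big)^{1/q}.
\]
\end{theorem}

\begin{proof}
For $a,y\in\cH$, with the convention $|a|^{q-2}a=0$ if $a=0$, we have
\begin{equation}\label{eq:taylor}
|a+y|^q\le|a|^q+q|a|^{q-2}\langle a,y\rangle+6|y|^q .
\end{equation}
Indeed, if $|y|<|a|$, bound the concave function $t^{q/2}$ by its tangent at $|a|^2$, evaluate at $t=|a+y|^2$, and use $|a|^{q-2}|y|^2\le|y|^q$.
If $|y|\ge|a|$, the left-hand side is at most $4|y|^q$ and the linear term is at least $-2|y|^q$.

\smallskip\noindent\emph{(i) One variable.}
Let $w(z):=(1\vee|z|)^{p-q}$, so that $0<w\le1$ and $w(z)|z|^q=\rho(z)$.
As $\xi_i$ is centered and $w=1$ on $[-1,1]$,
\[
\big|\E[w(\xi_i)\xi_i]\big|=\big|\E[(1-w(\xi_i))\xi_i]\big|\le\E\big[|\xi_i|\Ind_{|\xi_i|>1}\big]\le m_i .
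\]
Take $y=\xi_ib$ in \eqref{eq:taylor}, multiply by $w(\xi_i)$ and take expectations.
Using Young's inequality $q|a|^{q-1}|b|\le|a|^q+|b|^q$, we obtain for all $a,b\in\cH$
\begin{equation}\label{eq:onestep}
\E\big[w(\xi_i)\,|a+\xi_ib|^q\big]\le|a|^q+m_i\,q|a|^{q-1}|b|+6m_i|b|^q\le(1+m_i)\big(|a|^q+7m_i|b|^q\big).
\end{equation}

\smallskip\noindent\emph{(ii) Induction.}
Let $W_n:=\prod_{i\le n}w(\xi_i)$ and $P:=\prod_{i\le n}(1+m_i)$.
Write $Q=Q_0+\xi_nQ_1$, where $Q_0$ and $Q_1$ are multilinear in $\xi_1,\dots,\xi_{n-1}$.
Conditioning on these variables, \eqref{eq:onestep} gives
\[
\E[W_n|Q|^q]\le(1+m_n)\big(\E[W_{n-1}|Q_0|^q]+7m_n\E[W_{n-1}|Q_1|^q]\big).
\]
By induction on $n$, therefore,
\[
\E[W_n|Q|^q]\le P\,\Sigma,\qquad\text{where }\ \Sigma:=\sum_I|c_I|^q\prod_{i\in I}(7m_i).
\]

\smallskip\noindent\emph{(iii) Removing the weight.}
We have $\E[W_n^{-p/(q-p)}]=\prod_i\E[(1\vee|\xi_i|)^p]\le P$. By H\"older's inequality,
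\[
\E[|Q|^p]\le\E[W_n|Q|^q]^{p/q}\;\E\big[W_n^{-p/(q-p)}\big]^{1-p/q}\le P\,\Sigma^{p/q}.
\]
Since $P\le e^{m_1+\dots+m_n}$, the proof is complete.
\end{proof}

\subsection{Application to discrete and continuous chaos}\label{sec:apply}

From now on $1<p<\gamma<q\le2$.
A family $g$ is \emph{elementary} on disjoint Borel sets $A_1,\dots,A_n\subset\Omega$ if there are $c_I\in\cH$ such that $g^{(k)}=c_{\{i_1,\dots,i_k\}}$ on $A_{i_1}\times\dots\times A_{i_k}$ for distinct $i_1,\dots,i_k$, and $g^{(k)}=0$ elsewhere. Then
\begin{equation}\label{eq:elem}
X(g,\nu)=\sum_Ic_I\prod_{i\in I}\nu(A_i),
\qquad
\|g^{(k)}\|_q^q=\sum_{\#I=k}|c_I|^q\prod_{i\in I}|A_i| .
\end{equation}
We use the first formula to define $X(g,L)$, with $L$ as in (F1).
This variable is the a.s.\ limit of $X(g,\bzeta^{(a)})$, so it does not depend on the representation of $g$.

We call $g$ a \emph{step family} if the $A_i$ can be chosen to be half-open dyadic cubes of one generation.
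Subdividing the cubes preserves this property, so step families form a vector space.
For each $C>0$, this space is dense in $\{\psi:N_C(\psi)<\infty\}$.
To see this, keep finitely many kernels and approximate each in $L^q$ by a continuous function with compact support in $\Omega^k$ minus the diagonals.
Then symmetrize, and sample at the centers of products of small cubes.

\begin{proposition}\label{prop:bounds}
There is $\delta_0>0$ such that \eqref{eq:disc-bound} holds for every discrete family, and the last sentence of Theorem~\ref{thm:limit} holds as well.
Every step family $g$ satisfies $\|X(g,L)\|_p\le N_{C_0}(g)$.
\end{proposition}

\begin{proof}
Let $g$ be elementary on $A_1,\dots,A_n$.
Suppose that the $\nu(A_i)$ are independent and centered, and that for some $T>0$,
\begin{equation}\label{eq:cond}
\E\big[\rho(\nu(A_i)/T)\big]\le|A_i|/|\Omega|\qquad\text{for all }i .
\end{equation}
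Apply Theorem~\ref{thm:key} with $\xi_i=\nu(A_i)/T$, so that $\sum_im_i\le1$.
By \eqref{eq:elem}, the term of order $k\ge1$ in $X(g,\nu)$ has $\bbL^p$ norm at most $e\,(7T|\Omega|^{-1/q})^k\|g^{(k)}\|_q$.
As $7e<20$, summing over $k$ gives
\begin{equation}\label{eq:general}
\|X(g,\nu)\|_p\le N_C(g),\qquad C=20\,T|\Omega|^{-1/q}.
\end{equation}
Take $T=(2\theta|\Omega|)^{1/\gamma}$, for which $C=C_0$. It remains to check \eqref{eq:cond}.

By (F2), $\E[\rho(Y/t)]\sim\theta\,\Pro[|Y|>t]$ for $Y=\omega$ and for $Y=S$. Hence, as $\delta\downarrow0$ and $u\downarrow0$,
\[
\E\Big[\rho\Big(\frac{\omega}{TV_\delta}\Big)\Big]\sim\frac{\theta v_\delta}{T^\gamma}=\frac{v_\delta}{2|\Omega|},
\qquad
\E\Big[\rho\Big(\frac{u^{1/\gamma}S}{T}\Big)\Big]\sim\frac{\theta u}{T^\gamma}=\frac{u}{2|\Omega|}.
\]
The first relation gives \eqref{eq:cond} for $\nu=\zeta_\delta$ and the cells $\cC_\delta(x)$, on which $\overline\psi_\delta$ is elementary, for all $\delta$ below some $\delta_0$.
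The second gives \eqref{eq:cond} for $\nu=L$, once the cubes of $g$ have been subdivided finely enough.

Finally, $\E[\rho(\omega/(TV_\delta))]\le(TV_\delta)^{-p}\,\E[|\omega|^p]$.
If $v_\delta$ and $V_\delta$ are bounded away from $0$ on $[\delta_0,1)$, a single larger $T$ therefore gives \eqref{eq:cond} for all $\delta\in(0,1)$.
\end{proof}

\section{Construction of the L\'evy chaos and passage to the limit}\label{sec:proofs}

We fix $p\in(1,\gamma)$ and write $N=N_{C_0}$.

\subsection{The continuum chaos: proof of Theorem~\ref{thm:continuum}}

By Proposition~\ref{prop:bounds} and density, the linear map $g\mapsto X(g,L)$ extends from step families to a linear map $\psi\mapsto\bPhi(\psi)$ on $\{N<\infty\}$, with $\|\bPhi(\psi)\|_p\le N(\psi)$.
We show that the $\bPhi^{(a)}$ are the conditional expectations of this variable.

\smallskip\noindent\emph{(i) Absolute convergence.}
For $a>0$, let $\mu_a:=\int_{|z|>a}|z|\lambda(\dd z)<\infty$ and
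\[
\nu_a:=\sum_{(x,z)\in\Lambda}|z|\Ind_{|z|>a}\,\dirac_x+\mu_a\,\dd x .
\]
For disjoint $A_1,\dots,A_k$, independence gives $\E[\prod_i\nu_a(A_i)]=(2\mu_a)^k\prod_i|A_i|$.
Thus the mean of $\nu_a^{\otimes k}$ equals $(2\mu_a)^k$ times Lebesgue measure off the diagonals.
Writing $|\psi|$ for the family $(|\psi^{(k)}|)_k$, H\"older's inequality yields
\begin{equation}\label{eq:L1}
\E[X(|\psi|,\nu_a)]\le\sum_{k\ge0}(2\mu_a)^k\Big(\frac{|\Omega|^k}{k!}\Big)^{1-1/q}\|\psi^{(k)}\|_q\le K_a\,N(\psi),
\end{equation}
where $K_a<\infty$ does not depend on $\psi$.
For $b\ge a$, the measure $\bzeta^{(b)}$ has a density with respect to $\nu_a$ which is bounded by $1$ and right-continuous in $b$.
Take $a=1/n$ for all $n\geq 1$.
Almost surely, $\bPhi^{(b)}$ then converges absolutely for all $b>0$, and it is right-continuous in $b$ by dominated convergence.

\smallskip\noindent\emph{(ii) The martingale.}
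For disjoint $A_i$, the variables $L(A_i)-\bzeta^{(a)}(A_i)$ are centered, mutually independent, and jointly independent of $\cF_a$.
By \eqref{eq:elem}, the identity
\begin{equation}\label{eq:closed}
\E[\bPhi(\psi)\mid\cF_a]=X(\psi,\bzeta^{(a)})
\end{equation}
therefore holds for step families.
Both sides are continuous from $N$ to $\bbL^1$, the right-hand side by \eqref{eq:L1}, so it holds whenever $N(\psi)<\infty$.
This proves the martingale property and \eqref{eq:cont-bound}.

Since $\bPhi=\bPhi(\psi)$ is measurable with respect to $\sigma(\bigcup_a\cF_a)$, \eqref{eq:closed} implies that $\bPhi^{(a)}\to\bPhi$ in $\bbL^p$.
By right-continuity and Doob's inequality,
\[
\Big\|\sup_{a\le b}|\bPhi^{(a)}-\bPhi^{(b)}|\,\Big\|_p\le\frac p{p-1}\,\|\bPhi-\bPhi^{(b)}\|_p\xrightarrow[\ b\downarrow0\ ]{}0,
\]
so the convergence is also almost sure. In particular the limit does not depend on $p$. \qed

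\begin{proof}[Proof of Proposition~\ref{prop:meas}]
For $h\in C_c^\infty(\Omega)$, the variable $\langle\bzeta,h\rangle=\lim_{a\downarrow 0}\int h\,\dd\bzeta^{(a)}$ is the chaos of order one with kernel $h$.
Approximating $\Ind_A$ in $L^q$ by such functions shows that $L(A)$ is a function of $\bzeta$ for every dyadic cube $A\subset\Omega$.
The same then holds for $X(g,L)$ with $g$ a step family, and for $\bPhi(\psi)$ by density.

Next, let $Y:=\bzeta^{(1)}-\bzeta^{(2)}$ and $c:=\int_{1<|z|\le2}z^2\lambda(\dd z)>0$.
The variable $Y(A)$ is centered, has all moments, and satisfies $\E[L(A)Y(A)]=c|A|$.
For disjoint dyadic cubes $B_1,\dots,B_k\subset\Omega$,
\[
\E\big[\bPhi(\psi)\,Y(B_1)\cdots Y(B_k)\big]=c^k\int_{B_1\times\dots\times B_k}\psi^{(k)}(x)\,\dd x .
\]
For step families this follows from \eqref{eq:elem} and independence, after passing to a common generation of cubes. It extends by density.
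If $\bPhi(\psi)$ is constant, the left-hand side vanishes for every $k\ge1$, and so $\psi^{(k)}=0$ a.e.
\end{proof}

\subsection{The scaling limit: proof of Theorem~\ref{thm:limit}}

The bound \eqref{eq:disc-bound} and its extension to all $\delta$ were proved in Proposition~\ref{prop:bounds}.
By (i), (ii) and Fatou's lemma, $N_C(\psi)<\infty$ for every $C$.
Splitting the sum at $k=M$ then shows that $N_C(\overline\psi_\delta-\psi)\to0$.
We also note that if $h$ is bounded and a.e.\ continuous on $\Omega^k$, then
\begin{equation}\label{eq:sample}
h(\pi_\delta\,\cdot\,,\dots,\pi_\delta\,\cdot\,)\to h\quad\text{in }L^q .
\end{equation}
This follows from \eqref{eq:mesh} and dominated convergence along a.e.\ convergent subsequences.

\smallskip\noindent\emph{(a) Step families.}
Let $g$ be a step family on cubes $A_1,\dots,A_n$.
The variables $\zeta_\delta(A_i)$ are independent, and $\zeta_\delta(A_i)$ is a sum of $\#(A_i\cap\Omega_\delta)$ independent copies of $\omega/V_\delta$.
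By \eqref{eq:sample}, $v_\delta\,\#(A_i\cap\Omega_\delta)=\int_\Omega\Ind_{A_i}\circ\pi_\delta\to|A_i|$.
By (F3), the vector $(\zeta_\delta(A_i))_{i\le n}$ thus converges in distribution to $(L(A_i))_{i\le n}$.
In view of \eqref{eq:elem}, $X(g,\zeta_\delta)$ converges in distribution to $\bPhi(g)$.

\smallskip\noindent\emph{(b) General families.}
Let $g_\delta$ be the restriction of $g$ to $\Omega_\delta$.
Then $X(g,\zeta_\delta)=X(\overline g_\delta,\zeta_\delta)$, and $N(\overline g_\delta-g)\to0$ by \eqref{eq:sample}.
Let $F:\cH\to\R$ be bounded and $1$-Lipschitz.
For $\delta<\delta_0$, the bounds \eqref{eq:disc-bound} and \eqref{eq:cont-bound} give
\[
\big|\E[F(\Phi_\delta)]-\E[F(\bPhi(\psi))]\big|
\le N(\overline\psi_\delta-\overline g_\delta)+\big|\E[F(X(g,\zeta_\delta))]-\E[F(\bPhi(g))]\big|+N(g-\psi).
\]
By (a), the right-hand side tends to $2N(\psi-g)$, which is arbitrarily small for a suitable $g$.
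Hence $\Phi_\delta$ converges in distribution to $\bPhi(\psi)$.
Applying \eqref{eq:disc-bound} with an exponent $p'\in(p,\gamma)$ shows that $|\Phi_\delta|^p$ is uniformly integrable for small $\delta$.
Therefore $\|\Phi_\delta\|_p\to\|\bPhi(\psi)\|_p$.

\smallskip\noindent\emph{(c) Joint convergence with the noise.}
Apply (b) in the Hilbert space $H^{-s}(\R^D)\times\cH$, to the discrete kernels
\[
\big(\dirac_x,\psi_\delta^{(1)}(x)\big)\ \text{ for }k=1,\qquad\big(0,\psi_\delta^{(k)}\big)\ \text{ for }k\ne1,
\]
and to the kernels obtained in the same way from $\psi$.
They satisfy (i) by \eqref{eq:dirac} and \eqref{eq:sample}, and (ii) is unchanged.
The discrete chaos is $(\zeta_\delta,\Phi_\delta)$.
The continuum chaos is the limit of $(\bzeta^{(a)},\bPhi^{(a)})$, namely $(\bzeta,\bPhi(\psi))$.
This completes the proof. \qed

\end{document}
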